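\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,titlesec}
\usepackage[margin=1.1in]{geometry}

\titleformat{\section}[block]{\sc\large\filcenter}{\S\thesection.}{.5em}{}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{subsec}[theorem]{\S\hspace{-0.02in}}

\def\bb{\mathbb}
\def\mc{\mathcal}
\def\M{\mathbf{M}}
\def\OO{\mathcal{O}}
\def\T{\mathcal{T}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\C{\mathcal{C}}
\def\I{\mathcal{I}}
\def\K{\mathcal{K}}
\def\d{\partial}
\def\CDO{\mathcal{D}^{\mathrm{ch}}}
\def\Tr{\mathrm{Tr}\,}
\def\Str{\mathrm{Str}\,}
\def\Sym{\mathrm{Sym}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{\sf Transitive Sheaves of Vertex Algebras on Supermanifolds}
\author{Claude}
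\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cheung described all sheaves of chiral differential operators (CDOs) on a smooth cs-manifold by means of an affine connection and a $3$-form. We extend this description to every sheaf of vertex superalgebras that is transitive and of finite type, assuming neither a local model nor generation in weights $0$ and $1$. Locally, such a sheaf turns out to be the tensor product of CDOs with a fixed vertex superalgebra $W$. Globally, it is given by a bundle with fibre $W$, a connection whose curvature is the zero mode of a $2$-form $F$, and a $3$-form $H$ with $dH=\Str(R\wedge R)-\ip{F\wedge F}$. We also determine all morphisms between these sheaves and all of their conformal structures.

We then construct chiral Dolbeault algebras with fibre $W$ and compute the characters of their cohomology. A lattice fibre yields the spin$^c$ Witten genus in real dimensions divisible by $4$, a case that Cheung treated formally by means of a virtual bundle.
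\end{abstract}

\section{Introduction}

A heterotic $\sigma$-model couples maps into a manifold $M$ to a chiral conformal field theory fibred over $M$. Physicists expect the coupling to be consistent when the curvature $R$ of $M$ and the field strength $F$ of the fibre satisfy the Green--Schwarz equation
\begin{equation}\label{GS}
dH=\Str(R\wedge R)-\ip{F\wedge F}
\end{equation}
for some $3$-form $H$; see \cite{DS} for fibres given by current algebras. If the fibre is trivial, the partition function is essentially the Witten genus of $M$.

For the trivial fibre, a mathematical counterpart of this picture is the theory of \emph{chiral differential operators}, or \emph{CDOs} \cite{MSV,GMS2,GGW}. These are sheaves of vertex algebras that are locally $\beta\gamma$-$bc$ systems. The main theorem of Cheung \cite[Theorem 2.8]{Ch1} constructs all of them on a smooth cs-manifold from the solutions of $dH=\Str(R\wedge R)$. It also matches their conformal structures with the solutions of $d\omega=\Str R$.

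Two later works come closest to the general picture. Chebotarov \cite{Cheb}, building on Bressler \cite{Bre}, classified transitive vertex algebroids on a smooth variety, and his obstruction class is the algebraic form of the right side of (\ref{GS}). This accounts for weights $0$ and $1$, and hence for the enveloping vertex algebras of such algebroids. Cheung \cite{Ch2} used semi-infinite cohomology to associate a vertex algebra to a principal bundle with compact connected structure group and a vertex algebra with an inner action of that group. Neither work classifies sheaves that have generators or relations of higher weight.

Such a classification is our first aim. We consider sheaves of vertex superalgebras $\V$ on a cs-manifold $\M$ whose weight-zero part consists of the smooth functions. We ask that every vector field be induced locally by an element of weight one, and that a canonical subquotient $\W$ of $\V$ be a vector bundle in each weight (Definition \ref{def.trans}). These conditions force $\V$ to be locally the tensor product of CDOs with a vertex superalgebra $W$ (Theorem \ref{thm.local}). Every $W$ with $W_0=\bb C$ and finite-dimensional weight spaces occurs as such a local factor.

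The main result (Theorem \ref{thm.main}) constructs all these sheaves. Besides an affine connection, its ingredients are a bundle of vertex superalgebras $\W$, a connection $D$ on $\W$, a $\W_1$-valued $2$-form $F$ with
\[
\mathrm{curv}(D)=F_{(0)},\qquad DF=0,
\]
and a solution $H$ of (\ref{GS}). Conformal structures correspond bijectively to pairs consisting of a parallel conformal vector $\sigma$ of $\W$ and an even $1$-form $\omega$ with
\[
d\omega=\Str R-\sigma_{(2)}F.
\]
We also find all morphisms, invertible or not (Theorem \ref{thm.mor}). The case $W=\bb C$ is \cite[Theorems 2.8 and 2.11]{Ch1}, and the first of those theorems is an input to our proof. The formulae in weight one combine Cheung's with those known for transitive Courant and vertex algebroids \cite{Sev,Bre,CSX,Cheb}. The new content lies in the higher weights: they are automatically locally trivial, and once $(\W,D,F)$ is given they contribute no further obstructions and no further moduli.

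Our second aim is to extend the chiral Dolbeault algebras of \cite{Ch1} to an arbitrary fibre. We determine when the lifted Dolbeault operator is a differential (Theorem \ref{thm.Q}) and compute the character of its cohomology (Theorem \ref{thm.char}). Indices twisted by bundles of vertex algebras were studied in \cite{DLM}; here such an index is itself the character of a vertex superalgebra. The lattice $\sqrt3\,\bb Z$ gives the generalized Witten genus of Chen, Han and Zhang \cite{CHZ} in even complex dimension (Example \ref{ex.stringc}). This replaces the formal construction of \cite[Example 3.16]{Ch1} by an actual one, under the same hypothesis.

The appendix proves two integrability lemmas on cs-manifolds.

\vspace{0.05in}
\noindent{\bf Conventions.}
Vertex superalgebras \cite{Kac} are graded by weights in $\frac12\bb Z_{\ge0}$, with no assumed relation between weight and parity. The translation and weight operators are $T$ and $L_0$. If $v$ has weight $k$ we write $v_n=v_{(n+k-1)}$. Sheaf conditions are imposed weight by weight. A \emph{conformal structure} is any even global section $\nu$ of weight $2$ whose modes satisfy the Virasoro relations with $\nu_{-1}=T$ and $\nu_0=L_0$.

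Throughout, $\M=(M,\OO)$ is a connected smooth cs-manifold \cite{DM} of dimension $p|r$, with sheaves of vector fields $\T$ and forms $\Omega^n$. Multilinear formulae are written for even arguments. The general case is obtained by extending scalars to a Grassmann algebra (the even rules principle of \cite{DM}). A \emph{box} is an open set with coordinates $b^1,\dots,b^{p+r}$ that identify it with a product of open intervals and $\bb R^{0|r}$. We put $\d_i=\d/\d b^i$ and sum over repeated indices.

\section{Transitive Sheaves of Vertex Algebras}

We first determine the local structure of the sheaves in question, and then describe them globally.

\begin{subsec}\label{sec.model}
{\bf The local model.}
We recall the sheaf of CDOs $\CDO_U$ on a box $U$; see \cite{MSV,LL} and \cite[\S2.1 and Appendix A]{Ch1}. It is generated by $\OO$ in weight $0$ and by elements $a_i$ of weight $1$, with
\begin{equation}\label{Heis}
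[a_{i,n},b^j_m]=\delta^j_i\delta_{n+m,0},\qquad [a_{i,n},a_{j,m}]=[b^i_n,b^j_m]=0.
\end{equation}
As a sheaf of vector spaces $\CDO_U=P\otimes\OO$, where $P$ is the free supercommutative algebra on the $a_{i,-n}$ and $b^i_{-n}$ with $n\ge1$. Positive modes annihilate $\OO$, and $a_{i,0}$ acts as $\d_i$. The field of a function $f$ is the Taylor expansion of $f(b+\sum_{n\ne0}b_nz^{-n})$ at $b$.

This sheaf is freely generated by its part of weight $\le1$. It has conformal structures $\nu^\eta=\nu^0+\frac12T\eta$ of central charge $2(p-r)$, indexed by the closed even $1$-forms $\eta$ \cite[Proposition 2.2]{Ch1}. A \emph{sheaf of CDOs} is a sheaf with weight-zero part $\OO$ that is locally isomorphic to this model.
\end{subsec}

\begin{subsec}
{\bf Sheaves over $\M$.}
By a \emph{sheaf over $\M$} we mean a sheaf of vertex superalgebras $\V$ with $\V_0=\OO$ as algebras, in which the chain rule holds; that is, $f\,dg\mapsto f_0Tg$ is a well-defined map $\Omega^1\to\V_1$. Morphisms preserve weight and parity and are the identity on $\OO$.

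For $x,y\in\V_1$ put $[x,y]=x_0y$ and $\ip{x,y}=x_1y$. The \emph{anchor} $\pi:\V_1\to\T$ is given by $\pi(x)f=x_0f$. The operator $x_0$ is a derivation of all the products, the pairing is symmetric, and for $f,g\in\OO$ and $\alpha\in\Omega^1$ the Borcherds identity gives \cite{GMS2,Bre}
\begin{equation}\label{ids}
\begin{gathered}
{}[x,y]+[y,x]=d\ip{x,y},\qquad \ip{f_0x,y}=f\ip{x,y}-\pi(x)\pi(y)f,\\
f_0g_0x=(fg)_0x+(\pi(x)f)\,dg+(\pi(x)g)\,df,\qquad \pi(f_0x)=f\pi(x),\\
[x,\alpha]=L_{\pi(x)}\alpha,\qquad[\alpha,x]=-\iota_{\pi(x)}d\alpha,\qquad\ip{x,\alpha}=\alpha(\pi(x)),\qquad\pi(\alpha)=0.
\end{gathered}
\end{equation}
If $\pi$ is surjective, the formula for $\ip{x,\alpha}$ shows that $\Omega^1$ embeds in $\V_1$.
\end{subsec}

\begin{subsec}
{\bf The fibre algebra.}
Let $\C\subset\V$ be the commutant of $\OO$, i.e.\ the subsheaf annihilated by all $f_n$ with $f\in\OO$ and $n>0$. Let $\I\subset\C$ be the subsheaf spanned locally by the $f_nv$ with $n<0$ and $v\in\C$. Since $\OO$ is central in $\C$ and $[T,f_n]=(1-n)f_{n-1}$, this is an ideal. We call
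\[
\W=\C/\I
\]
the \emph{fibre algebra} of $\V$. It satisfies $\W_0=\OO$ and $T\W_0=0$, so its products are $\OO$-bilinear. In weight one, $\C_1=\ker\pi$ and $\I_1$ is the image of $\Omega^1$. For $x\in\V_1$ we have $[x_0,f_n]=(\pi(x)f)_n$. Hence $x_0$ preserves $\C$ and $\I$, and induces a derivation of $\W$.
\end{subsec}

\begin{defn}\label{def.trans}
A \emph{bundle of vertex superalgebras} is a sheaf over $\M$ in which $T\OO=0$ and each weight component is a locally free $\OO$-module of finite rank. Its products are not assumed to be locally constant. A sheaf $\V$ over $\M$ is \emph{transitive} if $\pi$ is surjective, and \emph{of finite type} if its fibre algebra is a bundle. A \emph{frame} of $\V$ on a box $U$ is a family $a_i\in\V_1(U)$, with $a_i$ of the parity of $b^i$, such that
\[
\pi(a_i)=\d_i,\qquad[a_i,a_j]=0,\qquad\ip{a_i,a_j}=0.
\]
For a vector field $X=X^i\d_i$ with constant coefficients we write $a(X)=X^ia_i$.
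\end{defn}

\begin{lemma}\label{lem.frame}
A transitive sheaf of finite type has a frame on every box.
\end{lemma}

\begin{proof}
By (\ref{ids}), $\V_1/\Omega^1$ is a Lie superalgebroid. It is an extension of $\T$ by $\W_1$, hence a vector bundle. Lemma \ref{lem.lifts} provides supercommuting lifts of the $\d_i$ to it. Since $\Omega^1$ is fine, these lift further to sections $a_i\in\V_1(U)$, and $[a_i,a_j]\in\Omega^1$.

We now correct the $a_i$ by $1$-forms, as in \cite{GMS2}. Let $X,Y,Z$ have constant coefficients. The formula $g(X,Y)=\ip{a(X),a(Y)}$ defines a symmetric tensor. Replacing $a(X)$ by $a(X)-\frac12g(X,-)$, we may assume $g=0$. Then
\[
h(X,Y,Z)=\ip{[a(X),a(Y)],a(Z)}
\]
is skew in $X,Y$ by (\ref{ids}), and skew in $Y,Z$ because $a(X)_0$ is a derivation. So $h$ is an even $3$-form and $[a(X),a(Y)]=\iota_Y\iota_Xh$. The derivation property for the bracket reads
\[
0=L_X\iota_Z\iota_Yh-L_Y\iota_Z\iota_Xh+\iota_Zd\iota_Y\iota_Xh=\iota_Z\iota_Y\iota_Xdh.
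\]
By the Poincar\'e lemma, $h=-dB$ for an even $2$-form $B$. The elements $a(X)+\iota_XB$ still pair to zero, and their brackets are $\iota_Y\iota_X(h+dB)=0$.
\end{proof}

\begin{theorem}\label{thm.local}
Let $\V$ be transitive of finite type and let $(a_i)$ be a frame on a box $U$. Let $W\subset\V(U)$ be the commutant of the elements $a_i$ and $b^i$. Then $W_0=\bb C$, each $W_k$ is finite-dimensional, and multiplication gives isomorphisms
\[
\OO\otimes W\cong\W|_U,\qquad\CDO_U\otimes W\cong\V|_U.
\]
Conversely, if $W$ is any vertex superalgebra with $W_0=\bb C$ and finite-dimensional weight spaces, then $\CDO_U\otimes W$ is transitive of finite type, with fibre algebra $\OO\otimes W$.
\end{theorem}

\begin{proof}
The modes of $a_i$ and $b^i$ satisfy (\ref{Heis}). Let $\K\subset\V|_U$ be the joint kernel of their positive modes. The algebraic Stone--von Neumann theorem (cf.\ \cite[\S1.7]{FLM}) gives
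\[
\V|_U=P\otimes\K.
\]
Indeed, for one creation operator $t$ and its locally nilpotent annihilation operator $t^*$, of either parity, the space is $\bb C[t]\otimes\ker t^*$; and in each weight only finitely many pairs are involved.

Next we show that $\K$ maps isomorphically onto $\W|_U$. Taking modes in the chain rule gives
\begin{equation}\label{chain}
nf_n=\sum_{m\ne0}m\,b^i_m(\d_if)_{n-m},
\end{equation}
where all the operators supercommute. Suppose $v$ is annihilated by every $b^i_m$ with $m>0$. Only the terms with $m<0$ then contribute to $nf_nv$. Descending induction on $n$, starting above the weight of $v$, shows that $f_nv=0$ for all $f$ and all $n>0$. Therefore $\C=P'\otimes\K$, where $P'\subset P$ is generated by the $b^i_{-n}$. For $n<0$, equation (\ref{chain}) shows that $\I=\sum_{m<0}b^i_m\C$. Thus $\C=\K\oplus\I$. We have not yet used the finite type hypothesis. Since $\K=\OO\otimes W$ for the sheaf $\CDO_U\otimes W$, this proves the converse statement.

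The operators $a_{i,0}$ preserve $\K$ and define a flat connection on the bundle $\W|_U\cong\K$. By definition $W$ is their joint kernel in $\K(U)$. Lemma \ref{lem.flat}, applied in each weight, gives $\OO\otimes W\cong\W|_U$ and the assertions about the $W_k$.

Every weight-one section of $\CDO_U$ is uniquely of the form $\alpha+f^i_0a_i$. The products of weight $\le1$ among functions and such sections are computed from the frame relations by (\ref{ids}) and the derivation property. They are therefore the same in $\CDO_U$ and in $\V$. By free generation we obtain a morphism $\CDO_U\to\V|_U$. Its image commutes with $W$, because $W\subset\C$. This yields a morphism
\[
\CDO_U\otimes W=P\otimes(\OO\otimes W)\longrightarrow P\otimes\K=\V|_U.
\]
It commutes with all the $a_{i,n}$ and $b^i_n$. Hence it is $P$-linear and sends $\OO\otimes W$ to $\K$, where it is the isomorphism just found.
\end{proof}

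{\it Remark.}
As $M$ is connected, the isomorphism class of $W$ does not depend on $U$. We call it the \emph{fibre} of $\V$. In particular, the sheaves of CDOs are exactly the transitive sheaves with $\W=\OO$.

\begin{lemma}\label{lem.rigid}
Let $\V,\V'$ be transitive of finite type. Passing to weight one and to fibre algebras identifies the morphisms $\V\to\V'$ with the pairs $(\psi,\phi)$ such that:
\begin{itemize}
\item[(i)] $\psi:\V_1\to\V'_1$ is even and linear, is the identity on $\Omega^1$, and respects $\pi$, the operators $f_0$, the bracket and the pairing;
\item[(ii)] $\phi:\W\to\W'$ is a morphism whose weight-one part is induced by $\psi$;
\item[(iii)] $\phi\circ x_0=(\psi x)_0\circ\phi$ for all $x\in\V_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Every morphism gives such a pair. Both morphisms and pairs form sheaves, so we may work on a box. Given $(\psi,\phi)$, choose a frame $(a_i)$ of $\V$. By (i), $(\psi a_i)$ is a frame of $\V'$. Use these frames to write $\V=\CDO_U\otimes W$ and $\V'=\CDO_U\otimes W'$. By (iii), $\phi$ restricts to a homomorphism $W\to W'$.

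A morphism that induces $(\psi,\phi)$ is the identity on $\CDO_U$, so it sends the commutant $W$ into $W'$. It must therefore be $\mathrm{id}\otimes\phi$. It remains to check that $\mathrm{id}\otimes\phi$ equals $\psi$ in weight one. The space $W_1$ is defined by the equations $\pi(x)=0$, $[a_i,x]=0$ and $\ip{a_i,x}=0$. Hence $\psi(W_1)\subset W_1'$, and $\psi=\phi$ on $W_1$ by (ii). This suffices, since $\V_1$ is spanned by $\Omega^1$, the $f_0a_i$, and the $f_0w$ with $w\in W_1$.
\end{proof}

\begin{lemma}\label{lem.conf}
Let $W$ be as in Theorem \ref{thm.local}. The conformal structures on $\CDO_U\otimes W$ are exactly the sums $\nu^\eta+\sigma$, where $\eta$ is a closed even $1$-form and $\sigma$ is a conformal vector of $W$.
\end{lemma}

\begin{proof}
Such sums are clearly conformal. Conversely, let $\nu$ be conformal and put $\delta=\nu-\nu^0$. Then $\delta_{(0)}$ and $\delta_{(1)}$ vanish on $\CDO_U$. Define an even $1$-form by $\eta(X)=-\delta_{(2)}a(X)$ for constant $X$. Skew-symmetry gives $a(X)_{(0)}\delta=\frac12T^2(\eta(X))$, and so
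\[
[a(X)_{(0)},\delta_{(2)}]=\eta(X)_{(0)}.
\]
Applied to $a(Y)$, this says $X\eta(Y)=Y\eta(X)$. Thus $\eta$ is closed.

Put $\sigma=\delta-\frac12T\eta=\nu-\nu^\eta$. From $(T\eta)_{(n)}=-n\eta_{(n-1)}$ and (\ref{ids}) we see that $\sigma_{(n)}$ annihilates $\OO$ and the $a_i$ for all $n\ge0$. Hence $\sigma\in W$. For $n\geq0$ we now have $\sigma_{(n)}=\nu_{(n)}$ on $W$ and $\sigma_{(n)}\sigma=\nu_{(n)}\nu-\nu^\eta_{(n)}\nu^\eta$. So $\sigma$ is a conformal vector of $W$.
\end{proof}

\begin{subsec}\label{sec.cheung}
{\bf Global CDOs.}
From now on, fix a connection $\nabla$ on $T\M$ with curvature $R$. Following \cite{Ch1}, put $(\nabla^tX)(Y)=\nabla_XY-[X,Y]$ and
\begin{gather*}
f\ast X=-(\nabla df)(X),\qquad\{X,Y\}=-\Str(\nabla^tX\cdot\nabla^tY),\\
\{X,Y\}_\nabla=\Str\big(-\nabla(\nabla^tX)\cdot\nabla^tY+\nabla^tX\cdot\iota_YR-\iota_XR\cdot\nabla^tY\big).
\end{gather*}
A \emph{$\nabla$-splitting} of a transitive sheaf is an even $\bb C$-linear map of sheaves $s:\T\to\V_1$ with $\pi s=\mathrm{id}$ and
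\begin{equation}\label{split}
f_0\,sX=s(fX)+f\ast X,\qquad\ip{sX,sY}=\{X,Y\}.
\end{equation}
We use \cite[Theorem 2.8]{Ch1} in the following form. For each even $3$-form $H$ with $dH=\Str(R\wedge R)$, there is a sheaf of CDOs $\CDO_{\M,\nabla,H}$ with a $\nabla$-splitting such that
\[
[sX,sY]=s[X,Y]+\{X,Y\}_\nabla+\tfrac12\iota_X\iota_YH.
\]
The equation $\nu_1sX=\Str\nabla^tX-\omega(X)$ defines a bijection between its conformal structures $\nu$ and the even $1$-forms $\omega$ with $d\omega=\Str R$. In \cite{Ch1} a conformal structure is required to be locally of the form $\nu^\eta$; by Lemma \ref{lem.conf} this is automatic.
\end{subsec}

\begin{subsec}\label{sec.gauge}
{\bf Gauge triples.}
If $\W$ is a bundle of vertex superalgebras, then $\W_1$ is a bundle of Lie superalgebras with an invariant symmetric pairing, possibly degenerate. A \emph{gauge triple} $(\W,D,F)$ consists of such a bundle, an even weight-preserving connection $D$ that acts by derivations of all the products, and an even $\W_1$-valued $2$-form $F$, such that
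\begin{equation}\label{triple}
[D_X,D_Y]-D_{[X,Y]}=F(X,Y)_0,\qquad DF=0.
\end{equation}
For an even $\W_1$-valued $1$-form $A$, write $A_X=A(X)$ and
\begin{gather*}
D^A_X=D_X+(A_X)_0,\qquad F^A=F+DA+\tfrac12[A\wedge A],\\
CS_{D,F}(A)=2\ip{A\wedge F}+\ip{A\wedge DA}+\tfrac13\ip{A\wedge[A\wedge A]}.
\end{gather*}
Since $[D_X,u_0]=(D_Xu)_0$ and $[u_0,v_0]=[u,v]_0$, the usual Chern--Weil identities apply. Namely, $(\W,D^A,F^A)$ is a gauge triple, shifting it by $-A$ returns $(\W,D,F)$, and
\begin{equation}\label{dCS}
d\,CS_{D,F}(A)=\ip{F^A\wedge F^A}-\ip{F\wedge F}.
\end{equation}
\end{subsec}

{\it Preparation.}
Let $s$ be a $\nabla$-splitting of a transitive sheaf of finite type. For $v\in\C_1$, the map $X\mapsto\ip{sX,v}$ is $\OO$-linear by (\ref{ids}) and (\ref{split}), so it is a $1$-form. Consequently each $u\in\W_1$ has a unique lift $ju\in\C_1$ orthogonal to $s\T$, and
\[
\V_1=\Omega^1\oplus j\W_1\oplus s\T.
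\]

\begin{defn}
Let $(\W,D,F)$ be a gauge triple on the fibre algebra of $\V$, and let $H$ be an even $3$-form satisfying (\ref{GS}). The $\nabla$-splitting $s$ has \emph{type} $(D,F,H)$ if $(sX)_0$ induces $D_X$ on $\W$ and
\begin{equation}\label{type}
[sX,sY]=s[X,Y]+jF(X,Y)+\{X,Y\}_\nabla+\tfrac12\iota_X\iota_YH.
\end{equation}
Evidently $s$ has at most one type.
\end{defn}

The next lemma is the vertex analogue of a familiar computation for Courant algebroids \cite{Sev,Bre,CSX}.

\begin{lemma}\label{lem.gauge}
Let $s$ be a $\nabla$-splitting of type $(D,F,H)$.

(a) For $u,v\in\W_1$ we have $f_0ju=j(fu)$, $\ip{ju,jv}=\ip{u,v}$ and
\begin{equation}\label{mixed}
[sX,ju]=-[ju,sX]=jD_Xu-\ip{\iota_XF,u},\qquad[ju,jv]=j[u,v]+\ip{Du,v}.
\end{equation}

(b) Every $\nabla$-splitting is uniquely of the form
\[
s^{A,B}X=sX+jA_X-\tfrac12\ip{A_X,A}+\tfrac12\iota_XB,
\]
where $A$ is an even $\W_1$-valued $1$-form and $B$ is an even $2$-form. Each $s^{A,B}$ is a $\nabla$-splitting of type $(D^A,\,F^A,\,H-CS_{D,F}(A)-dB)$.
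\end{lemma}

\begin{proof}
(a) The first two formulae, and the equality $[sX,ju]=-[ju,sX]$, follow from (\ref{ids}). In each equation of (\ref{mixed}), both sides lie in $\C_1$ and have the same class in $\W_1$. So it suffices to pair them with $sY$. The derivation property gives
\begin{align*}
\ip{[sX,ju],sY}&=-\ip{ju,[sX,sY]}=-\ip{u,F(X,Y)},\\
\ip{[ju,jv],sY}&=-\ip{jv,[ju,sY]}=\ip{v,D_Yu}.
\end{align*}

(b) A splitting $s'$ satisfies the first equation of (\ref{split}) exactly when $s'-s:\T\to\C_1$ is $\OO$-linear. In that case $s'X=sX+jA_X+\beta(X,-)$ for unique tensors $A$ and $\beta$. The second equation then says $\beta(X,Y)+\beta(Y,X)=-\ip{A_X,A_Y}$. This gives the stated parametrization.

For $s'=s^{A,B}$, the operator $(s'X)_0$ induces $D^A_X$, and $j'u=ju-\ip{u,A}$. The contribution of $B$ to $[s'X,s'Y]-s'[X,Y]$ is
\[
\tfrac12\big(L_X\iota_YB-\iota_Yd\iota_XB-\iota_{[X,Y]}B\big)=-\tfrac12\iota_X\iota_YdB.
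\]
So assume $B=0$. Expanding by (\ref{ids}), (\ref{type}) and (\ref{mixed}), we find
\begin{align*}
[s'X,s'Y]-s'[X,Y]&=j'F^A(X,Y)+\{X,Y\}_\nabla+\tfrac12\iota_X\iota_YH+\epsilon+\epsilon',\\
\epsilon&=\ip{F^A(X,Y),A}-\ip{\iota_XF,A_Y}+\ip{\iota_YF,A_X},\\
\epsilon'&=\ip{D(A_X),A_Y}-\tfrac12L_X\ip{A_Y,A}+\tfrac12\iota_Yd\ip{A_X,A}+\tfrac12\ip{A_{[X,Y]},A}.
\end{align*}
Since $D$ preserves the pairing,
\[
2\epsilon'(Z)=-\ip{DA(X,Y),A_Z}+\ip{DA(Y,Z),A_X}+\ip{DA(Z,X),A_Y}.
\]
It follows that
\[
(\epsilon+\epsilon')(Z)=\sum_{\mathrm{cyclic}}\ip{(F+\tfrac12DA)(X,Y),A_Z}+\ip{[A_X,A_Y],A_Z}=\tfrac12CS_{D,F}(A)(X,Y,Z).
\]
In other words, $\epsilon+\epsilon'=-\frac12\iota_X\iota_YCS_{D,F}(A)$. The new data satisfy (\ref{GS}) by (\ref{dCS}).
\end{proof}

\begin{theorem}\label{thm.main}
Let $\M$ be a smooth cs-manifold of dimension $p|r$, and let $\nabla$ be a connection on $T\M$ with curvature $R$.

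(a) Let $(\W,D,F)$ be a gauge triple and $H$ an even $3$-form with
\[
dH=\Str(R\wedge R)-\ip{F\wedge F}.
\]
There is a transitive sheaf of finite type $\CDO_\nabla(\W,D,F,H)$, equipped with an identification of its fibre algebra with $\W$ and with a $\nabla$-splitting $s$ of type $(D,F,H)$. With this structure it is unique up to unique isomorphism. Every transitive sheaf of finite type over $\M$ is isomorphic to one of these.

(b) The conformal structures $\nu$ on $\CDO_\nabla(\W,D,F,H)$ correspond bijectively to the pairs $(\sigma,\omega)$, where $\sigma$ is a conformal structure on $\W$ and $\omega$ is an even $1$-form, such that
\[
D\sigma=0,\qquad d\omega=\Str R-\sigma_1F.
\]
The correspondence is characterized by two properties: $\nu_n$ induces $\sigma_n$ on $\W$ for $n\ge-1$, and
\begin{equation}\label{L1}
\nu_1\,sX=\Str\nabla^tX-\omega(X).
\end{equation}
The central charge of $\nu$ is that of $\sigma$ plus $2(p-r)$.
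\end{theorem}

\begin{proof}
(a) \emph{Uniqueness.} Suppose $(\V,s)$ and $(\V',s')$ are two solutions over an open set. An isomorphism that respects the splittings and the identifications must induce $\phi=\mathrm{id}_\W$ and
\[
\psi(\alpha+ju+sX)=\alpha+j'u+s'X.
\]
By (\ref{ids}), (\ref{split}), (\ref{type}) and Lemma \ref{lem.gauge}a, this pair satisfies the conditions of Lemma \ref{lem.rigid}, and so does its inverse. Hence there is exactly one such isomorphism.

\emph{Existence.} By uniqueness, local solutions are canonically isomorphic on overlaps and the cocycle condition holds. It is therefore enough to construct a solution on a box $U$. By (\ref{triple}), the bracket
\[
[X+u,Y+v]=[X,Y]+D_Xv-D_Yu+[u,v]+F(X,Y)
\]
makes $\T\oplus\W_1$ a Lie superalgebroid. Lemma \ref{lem.lifts} gives supercommuting lifts of the $\d_i$, which we write as $\d_i-A(\d_i)$. That they supercommute means $F^{-A}=0$, so $D^{-A}$ is flat. Its parallel sections form a vertex superalgebra $W$, and $\W|_U=\OO\otimes W$ by Lemma \ref{lem.flat}. In this trivialization
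\[
D_X=X+(A_X)_0,\qquad F=dA+\tfrac12[A\wedge A].
\]
Put $H_U=H+CS_{d,0}(A)$. By (\ref{dCS}) we have $dH_U=\Str(R\wedge R)$, so \S\ref{sec.cheung} lets us form
\begin{equation}\label{localform}
\CDO_{U,\nabla,H_U}\otimes W.
\end{equation}
This sheaf has fibre algebra $\OO\otimes W$ by Theorem \ref{thm.local}. The splitting $s_U$ of its first factor has type $(d,0,H_U)$. By Lemma \ref{lem.gauge}b, $s=s_U^{A,0}$ has type $(D,F,H)$.

\emph{Completeness.} Let $\V$ be transitive of finite type. On a box $U$, choose an even primitive $H_U$ of the closed form $\Str(R\wedge R)$. Apply Lemma \ref{lem.frame} and Theorem \ref{thm.local} both to $\V$ and to $\CDO_{U,\nabla,H_U}$. This shows that $\V|_U$ has the form (\ref{localform}), so it has a $\nabla$-splitting $s_U$ with a type. By Lemma \ref{lem.gauge}b, any global $\nabla$-splitting then has a type on each box, and these types agree on overlaps. So we only need to find one global $\nabla$-splitting.

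The differences $s_U-s_{U'}$ form a cocycle in the sheaf of even $\OO$-linear maps $\T\to\C_1$, which is fine. Hence there is a global splitting $s$ with every $s-s_U$ $\OO$-linear. It satisfies the first equation of (\ref{split}). By (\ref{ids}),
\[
g(X,Y)=\ip{sX,sY}-\{X,Y\}=\ip{sX,sY}-\ip{s_UX,s_UY}
\]
is a symmetric tensor. Then $X\mapsto sX-\frac12g(X,-)$ is a $\nabla$-splitting.

(b) We begin with three observations.

First, a conformal structure $\nu$ satisfies $[\nu_n,f_m]=-(m+n)f_{m+n}$. Hence $\nu_1$ annihilates $\Omega^1$, and for $n\ge-1$ the operator $\nu_n$ preserves $\C$ and $\I$ and so acts on $\W$.

Second, a conformal structure $\sigma$ on $\W$ is determined by the operators $\sigma_n$ with $n\ge-1$. Indeed, if $\sigma'$ has the same ones, then $\sigma-\sigma'$ is central, and so $2(\sigma-\sigma')=\sigma_0(\sigma-\sigma')=0$.

Third, for such $\sigma$ and any $u\in\W_1$, skew-symmetry gives $u_0\sigma=-\frac12T^2\sigma_1u=0$. It follows that $\sigma_1[u,v]=u_0\sigma_1v=0$.

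Now work on a box, with the sheaf (\ref{localform}) and $s=s_U^{A,0}$. By the third observation $D\sigma=d\sigma$, so the parallel conformal structures on $\W$ are just the conformal vectors of $W$. For these we also get $\sigma_1F=d(\sigma_1A)$. By Lemma \ref{lem.conf} and \S\ref{sec.cheung}, the conformal structures $\nu$ on (\ref{localform}) correspond bijectively to the pairs $(\sigma,\omega_U)$ with $\sigma$ a conformal vector of $W$ and $d\omega_U=\Str R$. The central charge is as stated, and $\nu_n$ induces $\sigma_n$ on $\OO\otimes W$ for $n\ge-1$. Moreover,
\[
\nu_1\,sX=\Str\nabla^tX-\omega_U(X)+\sigma_1A_X.
\]
So (\ref{L1}) holds with $\omega=\omega_U-\sigma_1A$, and the condition on $\omega_U$ becomes $d\omega=\Str R-\sigma_1F$.

This proves (b) on every box. By the first two observations, $(\sigma,\omega)$ depends only on $\nu$ and $s$, and not on the trivialization. The local bijections therefore glue.
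\end{proof}

\begin{theorem}\label{thm.mor}
(a) The morphisms $\Phi:\CDO_\nabla(\W,D,F,H)\to\CDO_\nabla(\W',D',F',H')$ correspond bijectively to the triples $(\phi,A,B)$, where $\phi:\W\to\W'$ is a morphism, $A$ is an even $\W_1'$-valued $1$-form and $B$ is an even $2$-form, such that
\[
\phi\circ D=(D')^A\circ\phi,\qquad\phi F=(F')^A,\qquad H'-H=CS_{D',F'}(A)+dB.
\]
The morphism $\Phi$ is invertible if and only if $\phi$ is.

(b) If $\Phi$ is invertible, it sends the conformal structure $(\sigma,\omega)$ to $(\phi\sigma,\ \omega+(\phi\sigma)_1A)$.
\end{theorem}

\begin{proof}
(a) Given $\Phi$, let $\phi$ be the induced map of fibre algebras. The composite $s''=\Phi s$ is a $\nabla$-splitting of the target, so $s''=(s')^{A,B}$ for unique $A$ and $B$. Since $\Phi$ preserves pairings, $\Phi j=j''\phi$. Apply $\Phi$ to the equations that define the type of $s$, and compare with the type of $s''$ given by Lemma \ref{lem.gauge}b. This yields the three equations.

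Conversely, given $(\phi,A,B)$, put $s''=(s')^{A,B}$ and $\psi(\alpha+ju+sX)=\alpha+j''\phi u+s''X$. By (\ref{ids}), (\ref{split}), (\ref{type}) and Lemma \ref{lem.gauge}, the pair $(\psi,\phi)$ satisfies the conditions of Lemma \ref{lem.rigid}. The two constructions are mutually inverse. Locally $\Phi=\mathrm{id}\otimes\phi$, which gives the last assertion.

(b) Let $\nu'=\Phi\nu$ correspond to $(\sigma',\omega')$. Then $\sigma'=\phi\sigma$. Applying $\nu_1'$ to $\Phi sX=(s')^{A,B}X$ and using (\ref{L1}) gives $\omega=\omega'-\sigma'_1A$.
\end{proof}

\begin{example}
{\bf Fibres without currents.}
Suppose $W_1=0$. Then $F=0$, the connection $D$ is flat, and $A=0$ in Theorem \ref{thm.mor}. So a transitive sheaf with fibre $W$ exists if and only if $\Str(R\wedge R)$ is exact: fields of other weights cannot cancel the anomaly. When it is exact, the set of isomorphism classes is the product of an $H^3(M;\bb C)$-torsor with the set of conjugacy classes of homomorphisms $\pi_1(M)\to\mathrm{Aut}\,W$. For the moonshine module \cite{FLM}, these are homomorphisms to the Monster.
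\end{example}

\begin{example}\label{ex.lattice}
{\bf Lattice fibres.}
Let $\Lambda$ be a positive definite integral lattice and $W=\bigoplus_{\lambda\in\Lambda}W^\lambda$ its vertex superalgebra \cite{Kac}. For $h\in\Lambda\otimes\bb C\subset W_1$, the operator $h_0$ acts on $W^\lambda$ as $\ip{h,\lambda}$. Choose line bundles with connection for a basis of $\Lambda$, and define $L_\lambda$ for all $\lambda$ by tensor products. Put
\[
\W=\bigoplus_\lambda L_\lambda\otimes W^\lambda,
\]
with its induced connection $D$. Let $F$ be the $(\Lambda\otimes\bb C)$-valued form for which $\ip{F,\lambda}$ is the curvature of $L_\lambda$. This is a gauge triple. On an ordinary manifold, (\ref{GS}) is solvable exactly when the class $x=[\frac{i}{2\pi}F]$ satisfies $\ip{x,x}=2p_1(M)$ in $H^4(M;\bb C)$.

For instance, the smooth manifold $\bb{CP}^2$ has no sheaf of CDOs. Take $\Lambda=\bb Z\gamma$ with $\ip{\gamma,\gamma}=6$, and let $L_\gamma$ have degree $6$. Then $\bb{CP}^2$ carries a transitive sheaf with fibre $W$. It is not generated in weights $\le1$, since $e^{\pm\gamma}$ have weight $3$ and lie outside the Heisenberg subalgebra.
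\end{example}

\section{Chiral Dolbeault Algebras with Coefficients}

We now apply Theorem \ref{thm.main} to complex manifolds. The arguments adapt those of \cite[\S3]{Ch1} to a nontrivial fibre.

\begin{subsec}
{\bf The setting.}
Let $M$ be a complex manifold of dimension $d$ with holomorphic tangent bundle $TM$, and let $\M=\Pi\overline{TM}$. The functions on $\M$ are the $(0,*)$-forms on $M$. Holomorphic coordinates $z^i$ give odd coordinates $\bar\zeta^i$ corresponding to $d\bar z^i$. The Dolbeault operator and the form degree are the vector fields $Q=\bar\zeta^i\d/\d\bar z^i$ and $N=\bar\zeta^i\d/\d\bar\zeta^i$.

Choose a torsion-free connection of type $(1,0)$ on $TM$, with curvature $R^M$. By \cite[Example B.9, Lemmas B.12 and B.14]{Ch1}, it induces a connection $\nabla$ on $T\M$ with
\begin{equation}\label{Dolb}
\Str R=\Tr R^M,\quad\Str(R\wedge R)=\Tr(R^M\wedge R^M),\quad\Str\nabla^tQ=0,\quad d\{Q,Q\}_\nabla=0.
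\end{equation}
Let $(\W,D,F)$ be a gauge triple on the smooth manifold $M$, and let $H\in\Omega^3(M)$ satisfy $dH=\Tr(R^M\wedge R^M)-\ip{F\wedge F}$. Pull these back to $\M$ and set
\[
\V=\CDO_\nabla(\W,D,F,H),\qquad\hat Q=(sQ)_0.
\]
\end{subsec}

\begin{theorem}\label{thm.Q}
(a) The odd derivation $\hat Q$ has square zero if and only if $F^{0,2}=0$ and $H^{1,2}=H^{0,3}=0$.

(b) Let $\nu$ correspond to a pair $(\sigma,\omega)$ pulled back from $M$. Then $\hat Q\nu=0$ if and only if $\omega^{0,1}=0$.
\end{theorem}

\begin{proof}
(a) Since $[Q,Q]=0$, equation (\ref{type}) gives $2\hat Q^2=y_0$, where
\[
y=ju+\{Q,Q\}_\nabla+\beta,\qquad u=F(Q,Q),\qquad\beta=\tfrac12\iota_Q\iota_QH.
\]
The stated conditions say precisely that $u=0$ and $\beta=0$. If they hold, $y$ is a closed $1$-form by (\ref{Dolb}). It is then locally of the form $Tf$, and so $y_0=0$.

Conversely, suppose $y_0=0$. By (\ref{ids}), $[sN,y]$ lies in $\Omega^1$. Its class in $\W_1$ is $D_Nu=2u$, so $u=0$. Now $y$ is a $1$-form with $[y,sX]=0$ for all $X$, and hence $d\beta=0$. As $\iota_N\beta=0$, we get $2\beta=L_N\beta=0$.

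(b) By skew-symmetry, (\ref{L1}) and (\ref{Dolb}), we have $\hat Q\nu=\frac12T^2(\omega(Q))$. For any function $f$ we have $\nu_1T^2f=2\,df$. So $\hat Q\nu$ vanishes exactly when the odd function $\omega(Q)$ is constant, that is, zero.
\end{proof}

\begin{theorem}\label{thm.char}
Suppose $M$ is compact and $\hat Q^2=0$. Then the vertex superalgebra $V=H(\V(M),\hat Q)$ has finite-dimensional weight spaces, and
\[
\mathrm{Str}_V(q^{L_0})=\int_M\mathrm{Td}(TM)\;ch\bigg(\bigotimes_{n=1}^\infty\Sym_{q^n}(TM\oplus TM^\vee)\bigg)\sum_kq^k\,ch\big(\W_k^{\mathrm{even}}-\W_k^{\mathrm{odd}}\big).
\]
\end{theorem}

\begin{proof}
Let $\mc F_e\subset\V$ be spanned locally by the elements
\begin{equation}\label{mono}
x^1_{-n_1}\cdots x^k_{-n_k}\,\alpha^1_{-m_1}\cdots\alpha^l_{-m_l}\,v,\qquad k-l\le e,
\end{equation}
where $x^i\in\V_1$, $\alpha^i\in\Omega^1$, $v\in\C$ and $n_i,m_i\ge1$. The derivation $\hat Q$ preserves this filtration.

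To identify the associated graded sheaf, write locally $\V=P\otimes\OO\otimes W$. Assign degree $1$ to each $a_{i,-n}$, degree $-1$ to each $b^i_{-n}$, and degree $0$ to $\OO\otimes W$. Every operator $a_{i,n}$ then has degree $\le1$, and $b^i_n$ has degree $-1$ for $n\ne0$. By the Taylor formula of \S\ref{sec.model}, $f_n$ equals $\delta_{n,0}f$ up to terms of degree $\le-1$. Consequently:
\begin{itemize}
\item[$\cdot$] if $\pi(x)=f^i\d_i$, then $x_{-n}=f^ia_{i,-n}$ up to terms of degree $\le0$;
\item[$\cdot$] $(f\,db^i)_{-m}=mf\,b^i_{-m}$ up to terms of degree $\le-2$;
\item[$\cdot$] an element of $\C$ equals its class in $\OO\otimes W$ up to terms of degree $\le-1$.
\end{itemize}
So $\mc F_e$ is locally the part of degree $\le e$, and the filtration is finite in each weight. The same estimates show that sending (\ref{mono}) to the product of the $\pi(x^i)$, the $\alpha^i$ and the class of $v$ defines a global isomorphism
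\[
gr\,\V\cong\bigotimes_{n=1}^\infty\Sym_{q^n}(\T\oplus\Omega^1)\otimes\W.
\]
Here the graded symmetric powers are taken over $\OO$, and $q$ records weight. Applying $\hat Q$ to (\ref{mono}) shows that it induces $L_Q\otimes1+1\otimes D_Q$. The graded pieces are fine sheaves, so taking global sections commutes with $gr$.

Write $\T\oplus\Omega^1=\mc E'\oplus\mc E''$, where $\mc E'$ is spanned by the $\d/\d z^i$ and $dz^i$, and $\mc E''$ by the remaining coordinate vector fields and differentials. This decomposition is independent of the coordinates and is preserved by $L_Q$. As in \cite[Lemma 3.11]{Ch1}, there is a global odd $\OO$-linear operator $G$ that vanishes on $\mc E'$ and acts by
\[
\d/\d\bar z^i\mapsto\d/\d\bar\zeta^i\mapsto0,\qquad d\bar\zeta^i\mapsto d\bar z^i\mapsto0.
\]
The supercommutator $[L_Q,G]$ is the projection onto $\mc E''$. Extend $G$ to $gr\,\V$ as a derivation that vanishes on $\W$. Its supercommutator with the differential counts the factors from $\mc E''$, so only the summand with no such factor contributes to cohomology.

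That summand is the Dolbeault complex of $\bigotimes_n\Sym_{q^n}(TM\oplus TM^\vee)\otimes\W$. Here $\W$ has the holomorphic structure $D^{0,1}$, which is integrable because $F^{0,2}=0$. Its cohomology is finite-dimensional in each weight. By the long exact sequences of the filtration, the same holds for $V$, with the same superdimensions. The formula now follows from the Hirzebruch--Riemann--Roch theorem.
\end{proof}

\begin{example}\label{ex.stringc}
{\bf The spin$^c$ Witten genus.}
Let $M$ be compact of even complex dimension $d$, and put $c=c_1(TM)$. Assume, as in \cite[Example 3.16]{Ch1}, that
\begin{equation}\label{stringc}
\Tr(R^M\wedge R^M)-3\,\Tr R^M\wedge\Tr R^M=dH\quad\textrm{for some }H\in\Omega^{3,0}(M)\oplus\Omega^{2,1}(M).
\end{equation}
For K\"ahler $M$, Hodge theory shows this to be equivalent to the rational string$^c$ condition $p_1(M)=3c^2$.

Take $\Lambda=\bb Z\gamma$ with $\ip{\gamma,\gamma}=3$, and let $J$ be the current corresponding to $\gamma$. Grade the lattice vertex superalgebra $W$ by the conformal vector
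\[
\sigma=\tfrac16J_{-1}J+\tfrac16TJ.
\]
This is the well-known topological twist of the $N=2$ minimal model of central charge $1$. It has central charge $0$ and satisfies $\sigma_1J=-1$. The vector $e^{n\gamma}$ has parity $n$ and weight $n(3n-1)/2$. Hence the weights are nonnegative integers, $W_0=\bb C$, and the weight spaces are finite-dimensional.

Apply the construction of Example \ref{ex.lattice} with $L_\gamma=(\det TM)^{-3}$. Then $D\sigma=0$ and
\[
F=-\Tr R^M\otimes J,\qquad\ip{F\wedge F}=3\,\Tr R^M\wedge\Tr R^M,\qquad\sigma_1F=\Tr R^M.
\]
So (\ref{stringc}) is equation (\ref{GS}), and the pair $(\sigma,0)$ defines a conformal structure. Also $F^{0,2}=0$, because the connection on $TM$ is of type $(1,0)$. By Theorem \ref{thm.Q}, $(\V(M),\hat Q)$ is a differential conformal vertex superalgebra of central charge $2d$. Let $V$ be its cohomology.

Write $\mathrm{Wit}(M)=\hat A(M)\,ch\big(\bigotimes_n\Sym_{q^n}(TM\oplus TM^\vee-\bb C^{2d})\big)$. Since $\mathrm{Td}(TM)=e^{c/2}\hat A(M)$, Theorem \ref{thm.char} gives
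\[
\mathrm{Str}_V(q^{L_0})=\frac{\int_M\mathrm{Wit}(M)\,\Theta(c)}{\prod_{n\ge1}(1-q^n)^{2d}},\qquad
\Theta(c)=\frac{\sum_{n\in\bb Z}(-1)^nq^{n(3n-1)/2}e^{(1-6n)c/2}}{\prod_{n\ge1}(1-q^n)}.
\]
The class $\mathrm{Wit}(M)$ lives in degrees divisible by $4$ and $d$ is even, so only the even part of $\Theta$ contributes. By the quintuple product identity \cite{Coo}, that part is
\[
\frac{\Theta(c)+\Theta(-c)}2=\cosh\frac c2\,\prod_{n=1}^\infty(1+q^ne^c)(1+q^ne^{-c})(1-q^{2n-1}e^{2c})(1-q^{2n-1}e^{-2c}).
\]
The integral of this against $\mathrm{Wit}(M)$ is the generalized Witten genus $W_c(M)$ of \cite[\S3]{CHZ}. To compare the two, note that their $q^2$ is our $q$, and that $\prod_n(1+q^n)(1-q^{2n-1})=1$. With $\Delta=q\prod_n(1-q^n)^{24}$, we conclude that
\[
\mathrm{char}\,V=q^{-d/12}\,\mathrm{Str}_V(q^{L_0})=\frac{W_c(M)}{\Delta^{d/12}}.
\]
In \cite{Ch1}, twice this series was obtained by formally allowing the virtual bundle $(\det TM)^{\otimes2}-\det TM$ as odd directions of $\M$.
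\end{example}

\titleformat{\section}[block]{\sc\large\filcenter}{Appendix \S\thesection.}{.5em}{}
\appendix

\section{Integrability on CS-Manifolds}

For ordinary manifolds the two lemmas below are classical; the second is the local triviality of transitive Lie algebroids \cite{Mac}. We include proofs that cover odd coordinates. Let $U$ be a box, centred at any one of its points.

\begin{lemma}\label{lem.flat}
Let $\mc E$ be a vector bundle of finite rank on $U$. Let $\delta_1,\dots,\delta_m$ be supercommuting operators on $\mc E$, where $\delta_i$ has the parity of $b^i$ and satisfies the Leibniz rule with respect to $\d_i$. Then restriction to the slice $b^1=\dots=b^m=0$ maps their joint kernel bijectively onto the sections over the slice. If $m=p+r$, the joint kernel $E$ satisfies $\OO\otimes E\cong\mc E$.
\end{lemma}

\begin{proof}
Let $m=1$. If $b^1$ is even, expand in the odd coordinates; the claim becomes existence and uniqueness for a linear ordinary differential equation with smooth parameters. If $b^1$ is odd, the relations $\delta_1^2=0$ and $[\delta_1,b^1]=1$ give $\mc E=\ker\delta_1\oplus b^1\mc E$.

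In general, $\delta_2,\dots,\delta_m$ preserve both $\ker\delta_1$ and $b^1\mc E$. They therefore descend to the slice $b^1=0$, and we conclude by induction. When $m=p+r$, the space $E$ maps isomorphically onto the fibre at the centre. The centre was arbitrary, so a basis of $E$ trivializes $\mc E$.
\end{proof}

\begin{lemma}\label{lem.lifts}
Let $\mc L$ be a Lie superalgebroid on $U$ that is a vector bundle of finite rank, with surjective anchor $\pi$. Then the $\d_i$ have lifts $\ell_i\in\mc L(U)$ of the same parities such that $[\ell_i,\ell_j]=0$ for all $i,j$.
\end{lemma}

\begin{proof}
Suppose $\ell_1,\dots,\ell_{m-1}$ have been found, and choose any lift of $\d_m$ of the correct parity. Apply Lemma \ref{lem.flat} to the operators $[\ell_i,-]$. It gives a section $\ell$ that supercommutes with these $\ell_i$ and agrees with the chosen lift on the slice $b^1=\dots=b^{m-1}=0$. The vector field $\pi(\ell)-\d_m$ supercommutes with $\d_1,\dots,\d_{m-1}$ and vanishes on the slice, so it is zero.

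If $b^m$ is even, take $\ell_m=\ell$. If $b^m$ is odd, put $\kappa=[\ell,\ell]$. This lies in $\ker\pi$, and by the Jacobi identity it commutes with $\ell$ and with the $\ell_i$. Then $\ell_m=\ell-\frac12b^m\kappa$ supercommutes with the $\ell_i$, and $[\ell_m,\ell_m]=\kappa-[\ell,b^m\kappa]=0$.
\end{proof}

\end{document}
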